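# The level spacing tail at the localization threshold of hierarchical band matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Gaussian Hamiltonian with independent entries and hierarchical power-law hopping, we prove that the logarithm of the probability of a level spacing larger than $s$ is of order $-\min\{s^2,\,g^\gamma s^{2-\gamma}\}$. Here $g$ is the dimensionless conductance, and the exponent $\gamma$, fixed by the hopping, takes any value in $(0,1)$. The bounds are two-sided, uniform in the system size, and valid in all three Wigner–Dyson classes. At the localization threshold $g\asymp1$ the number variance grows as $s^\gamma$. The spacing law which Aronov, Kravtsov and Lerner inferred from a plasma model is thus established for a microscopic ensemble, up to the constant in the exponent, with no assumption on the interaction between levels.

---

Large level spacings distinguish sharply between the two phases of a disordered system. In units of the mean spacing, their probability decays as $e^{-\mathrm{const}\cdot s^2}$ for Wigner–Dyson levels and as $e^{-s}$ for independent levels. For systems whose conductance stays of order one as the size grows, Aronov, Kravtsov and Lerner (AKL) [1] proposed an intermediate law,

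$$-\ln P(s)\propto s^{2-\gamma}\quad\text{when}\quad \Sigma^2(s)\propto s^\gamma,\qquad 0<\gamma<1, \tag{1}$$

where $\Sigma^2$ is the number variance. They postulated that the levels form a classical gas with pair interaction $|x-x'|^{-\gamma}$, and treated this gas in the mean-field approximation.

Later work has not supported (1) for the three-dimensional Anderson model. At its mobility edge the variance is expected to be linear [2], and numerics give an exponential tail [3]. For the gas itself the variance $s^\gamma$ has been proved [4], but this does not connect the gas with a Hamiltonian. The critical one-dimensional Schrödinger operators of Ref. [5] have Gaussian gap asymptotics. For band matrices, the Altshuler–Shklovskii variance [6] has been proved on a range of mesoscopic scales [7], and a limiting process at the threshold has been constructed [8]. Power-law band matrices are predicted to have level correlations $\propto s^{\gamma-2}$ [9], and their localization lengths are studied rigorously in Ref. [10]. None of these results determines a spacing tail of the form (1), and we know of no Hamiltonian for which it has been proved.

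In this Letter we prove (1), for every $\gamma\in(0,1)$, in the ultrametric ensemble [11,12] with $W$ orbitals per site. Put

$$N=2^nW,\qquad N_k=\min\{2^kW,N\},\qquad \mu=1/\gamma,\qquad r_k=2^{-\mu k},\qquad t_k=r_k-r_{k+1}.$$

For each generation $k\ge0$, divide the indices into $\ell_k=N/N_k$ consecutive blocks of size $N_k$, and let

$$H=\sum_{k\ge0}\sqrt{t_k}\,\Phi_k . \tag{2}$$

The matrix $\Phi_k$ is block diagonal in generation $k$, and all blocks of all generations are independent. A block $\Phi$ of size $M$ has density $\propto\exp(-\beta M\operatorname{Tr}\Phi^2/4)$ on real, complex or quaternion self-adjoint matrices ($\beta=1,2,4$). Kramers pairs are counted once. The terms with $k\ge n$ combine into a single full matrix of weight $\sqrt{r_n}$.

The entries of $H$ are independent, with variance of order $W^{-1}(d/W)^{-1-\mu}$ at ultrametric distance $d\ge W$. The Thouless energy is $r_n$, so the conductance is

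$$g=Nr_n=W^{1/\gamma}N^{1-1/\gamma}.$$

By the localization threshold we mean $g\asymp1$, that is, $W\asymp N^{1-\gamma}$. This is the analogue of $W\asymp\sqrt N$ for ordinary band matrices.

Let $\rho(E)=\sqrt{4-E^2}/2\pi$ and $\Delta(E)=1/N\rho(E)$, and fix a compact interval $J\subset(-2,2)$ of positive length. For $E\in J$, let $Q(s)$ be the probability that the window of width $s\Delta(E)$ centered at $E$ contains no level. The integrated spacing distribution, $\int_s^\infty P$, is

$$I(s)=\frac{\mathbb E\,\#\{i:\ \lambda_i\in J,\ \lambda_{i+1}-\lambda_i>s\Delta(\lambda_i)\}}{N\int_J\rho}.$$

**Theorem 1.** *Let $S(s)=\min\{s^2,g^\gamma s^{2-\gamma}\}$. There are $c,C>0$, depending only on $\gamma$ and $J$, such that for all $W$, $n$ and all $0<s\le cN$ with $S(s)\ge Cs$,*

$$e^{-CS(s)}\le Q(s)\le e^{-cS(s)},\qquad e^{-CS(s)}\le I(s)\le e^{-cS(s)}. \tag{3}$$

At the threshold this gives $-\ln I(s)\asymp s^{2-\gamma}$ for all $s$ between a constant and $cN$. In particular it covers the order of limits used by AKL, in which the size diverges first. In that limit the variance of the number of levels in the same window has the Altshuler–Shklovskii form.

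**Theorem 2.** *Let $N\to\infty$ with $g$ between two positive constants, and then let $s\to\infty$. Then*

$$\Sigma^2(s)=\frac{1+o(1)}{\beta\pi^2}\sum_{j\ge0}2^j\ln\Big(1+\frac{s^2}{(2\pi\rho(E)^2g)^2\,4^{j/\gamma}}\Big)\asymp s^\gamma . \tag{4}$$

To derive these results we replace the static gas by Dyson's Brownian motion, run generation by generation as in the work of von Soosten and Warzel [12,13]. We follow it along characteristics, a method also used in Refs. [13,14]. The new ingredients are a stability estimate that survives arbitrarily large deviations in individual blocks, and a construction of a gap at the matching cost.

Let $r$ decrease from $1$ to $0$, and put $H(1)=0$. While $r\in[r_{k+1},r_k]$, add independent matrix Brownian motions to the blocks of generation $k$, so that $H(0)=H$. For such a block $B$, write

$$m_{r,B}(z)=N_k^{-1}\operatorname{Tr}\big(H(r)|_B-z\big)^{-1}.$$

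Different blocks are independent, and when two blocks merge their transforms are averaged. In a block of size $M$, with $d\tau=-dr$ and $\sigma=2/\beta-1$, Dyson's equation [15] and Itô's formula give

$$dm=\Big(mm'+\frac{\sigma}{2M}m''\Big)d\tau-\sqrt{\frac{2}{\beta M^3}}\sum_i\frac{dX_i}{(\lambda_i-z)^2}, \tag{5}$$

where the $X_i$ are independent standard Brownian motions.

Let $m_*=(-E+i\sqrt{4-E^2})/2$, so that $|m_*|=1$ and $v=\operatorname{Im}m_*=\pi\rho(E)$. For an energy scale $\omega$, let $k_*$ be the first $k$ with $r_k\le\omega$, and put

$$\ell=\ell_{k_*}\asymp\max\{1,(N\omega/g)^\gamma\},\qquad G=N_{k_*}\omega,\qquad \ell G^2\asymp S(N\omega). \tag{6}$$

At resolution $\omega$ the system behaves as $\ell$ independent blocks, each with about $G$ levels in the window. The hypothesis $S(s)\ge Cs$ says that $G$ is large. Below, $c$ and $C$ denote changing constants, and $\|\cdot\|_p$ is the $L^p$ norm over the ensemble.

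**Proposition.** *There are positive constants $\omega_0,\bar\theta,C_0$ and $c_0\le\min_Jv/4$ with the following property. Let $\omega\le\omega_0$ and $C_0/G\le\theta\le\bar\theta$, and put $h=h(r)=\omega+c_0r$ and $z(r)=E+rm_*$. For every $r$ and $B$ there is a random variable $\Lambda_{r,B}\ge0$ such that*

$$|m_{r,B}(z)-m_*|\le\Lambda_{r,B}+C(\theta+\sqrt h)\,\frac{|z-z(r)|}{h}\qquad\text{for all }\operatorname{Im}z>h, \tag{7}$$

*and $\|\Lambda_{r,B}\|_4\le C(\theta+\sqrt h)$. At $r=0$, where $B$ is the whole system,*

$$\mathbb P(\Lambda_{0,B}>C\theta)\le\exp(-c\theta^2\ell G^2). \tag{8}$$

We postpone the proof and first deduce Theorem 1.

Suppose that $[E-8\omega,E+8\omega]$ is empty. Comparing the contributions of each eigenvalue gives

$$\operatorname{Im}m(E+2i\omega)\le\tfrac12\operatorname{Im}m(E+8i\omega).$$

Fix $\theta$ small and take $\omega$ small. Outside the event in (8), both imaginary parts lie in $[3v/4,5v/4]$ by (7), which contradicts this inequality. Together with (6), this proves the upper bound on $Q$.

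For the lower bound we will open a gap in each block and show that the later generations do not close it.

**Lemma 1.** *Let an $M\times M$ self-adjoint matrix $A$ have no eigenvalue in $[x_-,x_+]$, and suppose that $|m|\le L$ and $m'\le q\le M$ there. Put $\delta=C_1\sqrt{tq}$, where $C_1$ is a suitable absolute constant. Assume $\delta\le1/2$ and $x_+-x_->2(L+\delta)t$. Then, with probability at least $1/2$, the matrix $A+\sqrt t\,\Phi$ has no eigenvalue in the interval shortened by $(L+\delta)t$ at each end, and there $|m|\le L+\delta$ and $m'\le(1+\delta)q$.*

*Proof.* Move each endpoint by $\dot x=-m_\tau(x)$, and stop if $p=m'_\tau(x)$ reaches $2q$. By (5), the drifts of $m_\tau(x)$ and $p$ are $\sigma m''/2M$ and $p^2+\sigma m'''/2M$.

For $j\ge2$ we have $\sum_i|\lambda_i-x|^{-j}\le(Mp)^{j/2}$. Hence the drifts are at most $3q$ and $16q^2$ in modulus, and the quadratic variations grow at rates at most $8q$ and $64q^3$. Apply Doob's inequality to the four martingales. With probability at least $1/2$, at both endpoints $m$ changes by at most $\delta$ and $p$ by at most $\delta q$.

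On this event the stopping time is not reached. Since $p$ stays finite, no eigenvalue meets an endpoint. Each endpoint moves by at most $(L+\delta)t$. Between the endpoints $m$ is increasing and $m'$ is convex, so the bounds extend to the interval. ∎

Choose $k_1\ge k_*$ minimal with $r_{k_1}\le\epsilon\omega$, where $\epsilon$ is a small constant. Put $A=H(r_{k_1})$, $R=4\omega$ and $z=E+iR$. By (7) and Markov's inequality, each block of generation $k_1$ satisfies $|m(z)|\le2$ with probability at least $1/2$. All of them do so with probability at least $2^{-\ell}$, and we condition on such an $A$.

In a block of size $M$ we then have $M^{-1}\sum_i|\lambda_i-z|^{-2}\le2/R$. In particular, at most $4MR$ eigenvalues lie in $(E-R,E+R)$. Move these to $E+R$, keeping the eigenvectors. This changes $A$ by a block diagonal matrix $D$ with $\operatorname{Tr}D^2\le16NR^3$. For real $x$ with $|x-E|\le R/2$, every new eigenvalue $\tilde\lambda$ satisfies

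$$\frac1{(\tilde\lambda-x)^2}\le\frac8{|\lambda-z|^2},\qquad \Big|\frac1{\tilde\lambda-x}-\frac1{\lambda-z}\Big|\le\frac{10R}{|\lambda-z|^2}.$$

So in each block of $A+D$ we have $|m|\le22$ and $m'\le4/\omega$ on $[E-2\omega,E+2\omega]$.

Now apply Lemma 1 to every block of every generation $k\ge k_1$, treating the generations $k\ge\max\{k_1,n\}$ as one. Its hypotheses are preserved when blocks merge. For small $\epsilon$ the numbers $\delta$ sum over the generations to less than $1/2$. Thus $L\le23$ and $q\le8/\omega\le N_k$ throughout, and each end of the interval recedes by at most $23\epsilon\omega\le\omega$.

The lemma is used at most $2\ell$ times. Writing $Y=H-A$, we conclude that $A+D+Y$ has no level in $[E-\omega,E+\omega]$ with probability at least $2^{-2\ell}$.

The shift $D$ can be absorbed into $\sqrt{t_{k_1}}\Phi_{k_1}$. The Gaussian change of measure and the Cauchy–Schwarz inequality give, conditionally on $A$,

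$$\mathbb P(A+Y\text{ has this gap})\ge 2^{-4\ell}\exp\Big(-\frac{\beta N_{k_1}}{2t_{k_1}}\operatorname{Tr}D^2\Big)\ge2^{-4\ell}e^{-C\ell G^2}.$$

Here we used $t_{k_1}\asymp\omega$ and $N_{k_1}\asymp N_{k_*}$. Averaging over $A$ proves the lower bound on $Q$.

To pass from $Q$ to $I$, use these bounds on an interval slightly larger than $J$. A spacing counted in $I(s)$ contains an interval, of length at least $cs/N$, consisting of centers of empty windows of width $cs/N$. These intervals are disjoint for different spacings. Integrating over the center gives $I(s)\le Cs^{-1}e^{-cS(s)}$.

Conversely, let $w=s\max_J\Delta$, and take $x$ in the middle half of $J$. Since $S(Ks)\ge KS(s)$ for $K\ge1$, there is a constant $K$ for which the following event has probability at least $\frac12e^{-CS(s)}$: the interval $[x-w,x+w]$ is empty, while both $[x-Kw,x]$ and $[x,x+Kw]$ contain levels. On this event $x$ lies in a counted spacing of length at most $2Kw$. Integrating over $x$ gives $I(s)\ge cs^{-1}e^{-CS(s)}$. The prefactors are absorbed because $S(s)\ge Cs$, and Theorem 1 follows.

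We turn to the proof of the Proposition. The effect of one generation is described by a finite-size form of Pastur's equation [16].

**Lemma 2.** *Let $m_0$ and $m$ be the transforms of a fixed $M\times M$ matrix $A$ and of $A+\sqrt t\,\Phi$, and put $\bar m=\mathbb Em$. Suppose $t\le Kh$, $\varepsilon\ge\sqrt t/(Mh^{3/2})$ and $C_K\varepsilon\le\theta\le1/2$, with $C_K$ large enough.*

*(i) For every $z$ with $\operatorname{Im}z\ge h$ there is $z'$ such that*

$$|z'-z-t\bar m(z)|\le\theta t\operatorname{Im}\bar m(z),\qquad |m_0(z')-\bar m(z)|\le\theta\operatorname{Im}\bar m(z). \tag{9}$$

*(ii) Given $z_+\in\mathbb C$, there is a random $\xi\ge0$ with $\mathbb Ee^{\kappa\xi}\le2$, where $\kappa=c\theta/\varepsilon^2\ge4/\theta$, such that for all $\operatorname{Im}z\ge h$,*

$$|m(z)-\bar m(z)|\le\xi+\theta\big(3\operatorname{Im}\bar m(z)+1+|z-z_+|/h\big). \tag{10}$$

*Proof.* Let $\eta=\operatorname{Im}z$. At any time $\tau\le t$, the gradients with respect to the standard Gaussian coordinates of $\Phi$ obey

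$$|\nabla m|^2\le\frac{2t\operatorname{Im}m}{M^2\eta^3},\qquad |\nabla m'|^2\le\frac{8t\operatorname{Im}m}{M^2\eta^5}. \tag{11}$$

Average (5), and bound the covariance of $m$ and $m'$ by (11) and the Gaussian Poincaré inequality. Since $|\bar m''|\le2\operatorname{Im}\bar m/\eta^2$, we obtain for $\eta\ge h$

$$|\partial_\tau\bar m-\bar m\bar m'|\le\Big(\frac{4t}{M^2h^4}+\frac1{Mh^2}\Big)\operatorname{Im}\bar m\le\frac{(4K\varepsilon+\sqrt K)\,\varepsilon}{t}\operatorname{Im}\bar m .$$

Solve $\dot\zeta=-\bar m_\tau(\zeta)$ backwards from $\zeta(t)=z$. The curve stays in $\operatorname{Im}\zeta\ge h$. By Gronwall's inequality, $\bar m_\tau(\zeta(\tau))$ differs from $\bar m(z)$ by at most $\theta\operatorname{Im}\bar m(z)$. This gives (9) with $z'=\zeta(0)$.

For (ii), fix $z$ with $\eta\ge h/2$ and write $u=\operatorname{Im}\bar m(z)$. By (11), the function $F=\sqrt{u+|m-\bar m|}$ is $2\varepsilon$-Lipschitz, and $\mathbb EF\le\sqrt u+2\varepsilon$. Gaussian concentration [15] shows that $Z=(F-\sqrt u)/\varepsilon\ge0$ satisfies $\mathbb Ee^{cZ^2}\le2$. Moreover,

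$$|m-\bar m|=2\varepsilon Z\sqrt u+\varepsilon^2Z^2\le\theta u+2\varepsilon^2Z^2/\theta .$$

Therefore $\mathbb E\exp[\kappa(|m-\bar m|-\theta u)]\le2$. Define $\xi$ by

$$e^{\kappa\xi}=1+\frac4{\pi h^2}\int_{\operatorname{Im}\zeta\ge h/2}\exp\Big[\kappa\Big(|m-\bar m|(\zeta)-\theta\operatorname{Im}\bar m(\zeta)-\theta\frac{|\zeta-z_+|}h\Big)\Big]d^2\zeta .$$

Then $\mathbb Ee^{\kappa\xi}\le1+16/(\kappa\theta)^2\le2$.

The function $e^{\kappa|m-\bar m|}$ is subharmonic. Its value at a point $z$ with $\operatorname{Im}z\ge h$ is therefore at most its mean over the disc of radius $h/2$ around $z$. On this disc $\operatorname{Im}\bar m\le3\operatorname{Im}\bar m(z)$, by Harnack's inequality. This gives (10). ∎

Next we propagate a bound of the form (7) through one step. Let $z_-=z_++tm_*$, and suppose that

$$|m_0(z)-m_*|\le\Lambda+\vartheta|z-z_-|\qquad\text{for }\operatorname{Im}z\ge h+c_0t, \tag{12}$$

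where $\vartheta t\le1$ and $\Lambda$ may be arbitrarily large. Take $\operatorname{Im}z\ge h$ and put $e=|\bar m(z)-m_*|$. By (9),

$$|z'-z_-|\le|z-z_+|+te+\theta t(1+e).$$

If $\operatorname{Im}\bar m(z)\ge2c_0$, then $\operatorname{Im}z'\ge h+c_0t$, and (12) applies at $z'$.

Otherwise the block has a local depletion of levels: $\operatorname{Im}m_0(z')\le3c_0$, and $e\ge v/2$. We then apply (12) at $z''=z'+ic_0t$, noting that $c_0t\le te$. The ratio $\operatorname{Im}m_0(x+iy)/y$ bounds $|m_0'(x+iy)|$ and decreases in $y$. Hence

$$|m_0(z'')-m_0(z')|\le\frac{3c_0^2t}h\le\frac{6c_0^2t}{vh}\,e .$$

In both cases,

$$(1-\alpha)e\le\Lambda+\vartheta|z-z_+|+2\theta,\qquad \alpha=2\vartheta t+2\theta+\frac{6c_0^2t}{vh}.$$

Put $b=(1+3\theta)/(1-\alpha)$, and assume $\alpha<1$ and $b\le2$. Adding (10), we find $|m(z)-m_*|\le\Lambda_++\vartheta_+|z-z_+|$ for $\operatorname{Im}z\ge h$, with

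$$\Lambda_+=b\Lambda+8\theta+\xi,\qquad \vartheta_+=b\vartheta+\theta/h . \tag{13}$$

This recursion is linear in $\Lambda$, and its amplification factor can be made close to one. When blocks merge, their values of $\Lambda$ are simply averaged.

To iterate (13), set

$$a=\min\{\mu-1,1/2\},\qquad \theta_k=\theta\,2^{-a|k-k_*|}.$$

Let $k_0$ be a large constant, fixed below, and take $\omega_0<r_{k_0}$. In generation $k$ we apply Lemma 2 with $\theta_k$, $z_+=z(r_{k+1})$ and $h=h(r_{\max\{k+1,k_0\}})$. Let $\varepsilon_k=\sqrt{t_k}/(N_kh^{3/2})$, and let $\kappa_k$ be the corresponding rate.

For $k\le k_*$ we have $\varepsilon_k\le C/(N_kr_k)$ and $N_kr_k\ge cG\,2^{(\mu-1)(k_*-k)}$. This is where $\gamma<1$ is used. For $k\ge k_*$ we have $\varepsilon_k\le\sqrt{t_k/\omega}/(N_k\omega)$. Consequently, for all $k$,

$$\varepsilon_k\le CG^{-1}2^{-a|k-k_*|},\qquad \ell_k/\varepsilon_k^2\ge c\,\ell G^2\,2^{2a|k-k_*|}. \tag{14}$$

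Lemma 2 therefore applies in every generation when $\theta\ge C_0/G$. Write $\bar\xi_k$ for the mean of its variables $\xi$ over the blocks of generation $k$ inside the block under consideration.

In the generations $k<k_0$ the height $h$ is bounded below, and a crude estimate suffices. Let $m^{\rm sc}_T$ be the transform of the semicircle law of variance $T$, with $m_0^{\rm sc}(z)=-1/z$. Put $u=m^{\rm sc}_T(z+t\bar m)$ and $d=\bar m-u$. Then

$$u=-\frac1{z+td+(T+t)u},$$

so $u=m^{\rm sc}_{T+t}(z+td)$ if $t|d|\le h/2$. This implies $|\bar m-m^{\rm sc}_{T+t}(z)|\le C|d|$. If $t|d|>h/2$, the same inequality holds because both transforms are bounded by $1/h$.

By (9), $|d|\le|m_0(z')-m_T^{\rm sc}(z')|+C\theta_k$, and $|z'-z|\le C$. Using (10) and induction over these finitely many generations, we get

$$|m_{r_{k_0},B}(z)-m^{\rm sc}_{1-r_{k_0}}(z)|\le C\Big(\theta_0(1+|z|)+\sum_{k<k_0}\bar\xi_k\Big),\qquad \operatorname{Im}z\ge h(r_{k_0}).$$

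Now $m^{\rm sc}_{1-r}(z(r))=m_*$. For small $r$ the point $E$ is in the bulk, so $|m^{\rm sc}_{1-r}(z)-m_*|\le C_J|z-z(r)|$ in the upper half-plane, with $C_J$ independent of $r$. If $\bar\theta$ is small, (12) thus holds at the start of generation $k_0$, with

$$\vartheta_{k_0}=C_J+1,\qquad \Lambda=C\Big(\theta_0+\sum_{k<k_0}\bar\xi_k\Big).$$

For $k\ge k_0$ we claim that $b_k\le2^{a/2}$. Suppose this holds for all earlier generations. Then (13) gives $\vartheta_{j+1}r_{j+1}\le2^{a/2-\mu}\vartheta_jr_j+\theta_j/c_0$ for $k_0\le j<k$, and hence

$$\vartheta_kr_k\le\vartheta_{k_0}r_{k_0}\,2^{-(\mu-a/2)(k-k_0)}+C\theta_k . \tag{15}$$

The last term of $\alpha$ is at most $6c_02^\mu/v$. Choose first $c_0$ small, then $k_0$ large, then $\bar\theta$ small. All terms of $\alpha$ are then small enough to give $b_k\le2^{a/2}$, which proves the claim.

For $k\ge k_*$ we also have $t_k/h\le r_k/\omega$, so $\sum_{k\ge k_*}(b_k-1)\le C$. An error made in generation $k$ is therefore amplified in total by at most

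$$P_k=C\,2^{a(k_*-k)_+/2}.$$

Equation (15) for $k\le k_*$, and (13) for $k>k_*$, give $\vartheta_k\le C(\theta+\sqrt h)/h$ at $h=h(r_k)$.

The last step may be stopped at any $r\in[r_{k+1},r_k]$, and $r=0$ is reached by continuity. For $r\le r_{k_0}$ this proves (7) with

$$\Lambda_{r,B}\le\sum_kP_k(\theta_k+\bar\xi_k),$$

where the sum runs over the generations used. Since $\|\bar\xi_k\|_4\le C/\kappa_k\le C\theta_k$ and $\sum_kP_k\theta_k\le C\theta$, the moment bound follows. For $r>r_{k_0}$ the height $h$ is of order one, and both assertions are trivial.

Finally, let $r=0$ and $\kappa=c\theta\ell G^2$. By (14), the numbers $x_k=\kappa P_k/(\ell_k\kappa_k)$ are at most one if $c$ is small. Given the earlier generations, the $\ell_k$ variables $\xi$ of generation $k$ are independent, and Jensen's inequality gives $\mathbb Ee^{x_k\kappa_k\xi}\le2^{x_k}$. Thus

$$\mathbb Ee^{\kappa\Lambda_{0,B}}\le\exp\Big[\kappa\sum_kP_k\Big(\theta_k+\frac{\ln2}{\kappa_k}\Big)\Big]\le e^{C\kappa\theta}.$$

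Markov's inequality yields (8), and the Proposition is proved.

It remains to prove Theorem 2. Constants may now depend on the bounds on $g$. The number of blocks at time $r$ is

$$\ell(r)=1+\sum_{k=1}^n2^{n-k}\,\mathbf 1_{r>r_k}\asymp(1+Nr)^\gamma .$$

Put $w=s\Delta(E)$, $E_\pm=E\pm w/2$ and $\eta_0=C_2/N$, with $C_2$ a large constant. Let $\Gamma$ be the contour which rises from $E_-+i\eta_0$ to height $w$, runs horizontally, and descends to $E_++i\eta_0$.

For $z=x+iy\in\Gamma$, write $z_r=z+rm_*$ and $\eta=y+vr$. Apply the Proposition at energy $x$, with $\omega=\eta/4$ and $\theta=C_0/G$. For large $N$ it gives

$$\Big\|\sup_{|\zeta-z_r|<\eta/2}|m_{r,B}(\zeta)-m_*|\Big\|_4\le C\chi,\qquad \chi=(N\eta)^{\gamma-1}+\sqrt\eta . \tag{16}$$

If $\eta>4\omega_0$, this bound is trivial.

The number $\mathcal N$ of levels in the window differs from

$$\tilde{\mathcal N}=\frac1\pi\operatorname{Im}\int_\Gamma\operatorname{Tr}(H-z)^{-1}dz$$

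by at most $C\eta_0\sum_\pm|\operatorname{Tr}(H-E_\pm-i\eta_0)^{-1}|$. This follows from

$$\Big|\arctan\frac{\eta_0}u-\frac{\eta_0u}{u^2+\eta_0^2}\Big|\le\frac{C\eta_0^2}{u^2+\eta_0^2}.$$

By (16), $\|\mathcal N-\tilde{\mathcal N}\|_2\le C$.

Along $z_r$, the drift in (5) is $(m-m_*)m'+\sigma m''/2M$. By (16), Cauchy's estimates and $1/(M\eta)\le C\chi$, its $L^2$ norm is at most $C\chi^2/\eta$. The blocks are independent at each time. The integrated drift of $\operatorname{Tr}(H(r)-z_r)^{-1}$ therefore has standard deviation at most

$$CN\int_0^1\frac{\chi^2\,dr}{\ell(r)^{1/2}\,\eta}\le CN\big[(Ny)^{3\gamma/2-2}+N^{-\gamma/2}\big].$$

Integration along $\Gamma$ gives $O(\ln s+s^{3\gamma/2-1}+sN^{-\gamma/2})$, which is $o(s^{\gamma/2})$ in our order of limits.

The martingale part of $\tilde{\mathcal N}$ has variance

$$\frac2{\beta\pi^2}\int_0^1\ell(r)\,\mathbb E\,\overline{f_r^2}\,dr,\qquad f_r(\lambda)=\operatorname{Im}\Big[\frac1{\lambda-\zeta_+}-\frac1{\lambda-\zeta_-}\Big]. \tag{17}$$

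Here $\zeta_\pm=E_\pm+i\eta_0+rm_*$, and the bar is the average over the levels of one block.

With $\eta=\eta_0+vr$, (16) gives $\mathbb E\,\overline{f_r^2}\le C\min\{1/\eta,\,w^2/\eta^3\}$. The times outside $[w/K,Kw]$ thus contribute at most $C(1+K^{-\gamma}s^\gamma)$ to (17).

For times inside this range, expand $f_r^2$ in partial fractions. This expresses $\overline{f_r^2}$ through $m$ and $m'$ at $\zeta_\pm$ and their conjugates, with coefficients $O_K(1/w)$ and $O_K(1)$ respectively. By (16),

$$\mathbb E\,\overline{f_r^2}=\rho(E)\int f_r^2\,d\lambda+O_K(\chi/w)=\frac{vw^2}{\eta(w^2+4\eta^2)}+O_K(\chi/w).$$

In this range $\chi\to0$ and $\eta/vr\to1$. Insert the expression for $\ell(r)$, use

$$\int_{vr_k}^\infty\frac{w^2\,d\eta}{\eta(w^2+4\eta^2)}=\frac12\ln\Big(1+\frac{w^2}{4v^2r_k^2}\Big),$$

and let $K\to\infty$. Since $r_k=g\,2^{(n-k)/\gamma}/N$, this gives (4) and completes the proof.

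At the threshold, the two theorems combine into the relation anticipated by AKL,

$$-\ln I(s)\asymp\frac{s^2}{\Sigma^2(s)}\asymp s^{2-\gamma}.$$

Its origin here is that $s^\gamma$ effectively independent blocks must each be emptied of $s^{1-\gamma}$ levels, at a cost quadratic in that number. Theorem 1 also shows that this tail survives for any fixed $g>0$. For large $g$ it replaces the Gaussian law at $s\asymp g$. For small $g$ it holds beyond $s\asymp g^{-\gamma/(1-\gamma)}$, where $S(s)$ overtakes the Poisson exponent $s$.

We have not determined the coefficient of $s^{2-\gamma}$. In view of (4), we expect it to be log-periodic in $s$. Nor do our results imply (1) for the three-dimensional Anderson model. The proof uses the growth of the conductance towards short scales, which is absent at a scale-invariant mobility edge.
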